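\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Specan}{Specan}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\title[Lagrangian fibres and smoothings]{A characterisation of Lagrangian fibres and smoothings of Lagrangian subschemes with arbitrary singularities}
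\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a subscheme of a compact hyperk\"ahler manifold is a fibre of a Lagrangian fibration, over a smooth point of the base, if and only if its support is Lagrangian, its global functions are constant, and its conormal sheaf is trivial of the expected rank. The subscheme may have arbitrary singularities and may be everywhere non-reduced. This extends a theorem of H\"oring, Lazi\'c and Lehn on normal crossing subvarieties of corank one to a necessary and sufficient criterion. The main step is a smoothing theorem which holds in every K\"ahler holomorphic symplectic manifold.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%----------------------------------------------------
\section{Introduction}
%----------------------------------------------------

A Lagrangian fibration on a compact hyperk\"ahler manifold $X$ of dimension $2n$ can be recognised in two ways: from the line bundle which defines it, or from one of its fibres. H\"oring, Lazi\'c and Lehn~\cite{HLL26} prove one main theorem of each kind. Their semiampleness theorem for fourfolds is now a special case of the hyperk\"ahler SYZ conjecture, proved by OpenAI~\cite{OAI26a} and by Engel and Mauri~\cite{EM26}. Their fibration theorem is not, because it starts from a subvariety and no isotropic line bundle is given. It says that a Lagrangian normal crossing subvariety $Y\subset X$ is the reduction of a fibre, provided that $Y$ carries exactly $n-1$ independent torsion free one-forms, $\omega_Y$ is torsion, and the normalisation of $Y$ has nef anticanonical class~\cite[Theorem~1.2]{HLL26}.

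These are the mildest singular fibres. Other fibres are compactified Jacobians of curves with complicated planar singularities, or are non-reduced. In this paper we give a criterion which covers them as well.

\begin{theorem}\label{thm:main}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, and let $Y\subset X$ be a subscheme with ideal sheaf $I$. The following are equivalent.
\begin{enumerate}[\normalfont (a)]
\item There are a Lagrangian fibration $f\colon X\to B$ and a smooth point $b\in B$ such that $Y=f^{-1}(b)$ as a scheme.
\item The support of $Y$ is Lagrangian, $H^0(Y,\sO_Y)=\C$, and $I/I^2\cong\sO_Y^{\oplus n}$.
\item The support of $Y$ is Lagrangian, $H^0(Y,\sO_Y)=\C$, the scheme $Y$ is a local complete intersection with numerically trivial dualising sheaf, and $N_{Y/X}$ is generated by global sections at one point.
\end{enumerate}
\end{theorem}

According to~\cite{OAI26b}, the base of a projective Lagrangian fibration is always $\PP^n$, so that the smoothness of $b$ is then automatic. We use neither this result nor the SYZ conjecture.

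For smooth $Y$, Theorem~\ref{thm:main} is the answer to a question of Beauville given in \cite{GLR13,HW13,Mat14}. As in~\cite{HLL26}, we reduce to that case by smoothing $Y$. This is a local problem, and we solve it without assuming that $X$ is compact.

\begin{theorem}\label{thm:local}
Let $X$ be a K\"ahler manifold of dimension $2n$ with a holomorphic symplectic form. Let $Y\subset X$ be a compact subscheme with Lagrangian support such that $H^0(Y,\sO_Y)=\C$ and $I/I^2\cong\sO_Y^{\oplus n}$. Then there are a neighbourhood $U$ of $Y$ and a proper flat map $\varphi\colon U\to W$ onto a ball in $\C^n$ such that $Y=\varphi^{-1}(0)$ as a scheme. The fibres of $\varphi$ are connected and Lagrangian, and the general fibre is a complex torus. Moreover, the Douady space of $X$ is smooth of dimension $n$ at $[Y]$.
\end{theorem}

Let us explain the proof. We have to extend a basis $t_1,\dots,t_n$ of $I/I^2$ to functions on all infinitesimal neighbourhoods of $Y$, and the obstructions have coefficients in $H^1(Y,\sO_Y)$. For smooth and normal crossing subvarieties, one kills such obstructions by the Hodge theory of $Y$. In general this is not available: already for a cuspidal cubic, $H^1(Y,\C)$ is zero while $H^1(Y,\sO_Y)$ is not. We also have no local normal form, and we do not know in advance that the singularities of $Y$ have local Lagrangian smoothings.

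We use instead the Hodge theory of the smoothing that we are trying to construct. Its limit can be defined before the smoothing is known to exist. In Section~\ref{sec:model} we take a semistable model $s\colon\sX\to\C$ of the deformation to the normal cone of $Y$, after a base change of some order $m$. The functions $t_i/s^m$ are well defined modulo $s^m$, and their general fibre $F$ is log smooth. In Section~\ref{sec:unobstructed} we show that the symplectic form gives logarithmic one-forms $\omega_1,\dots,\omega_n$ on $F$, and that the obstruction classes $\xi_1,\dots,\xi_n$ satisfy
\[
\xi_1\cup\omega_1+\dots+\xi_n\cup\omega_n=0.
\]
The $\omega_i$ may all vanish at $s=0$, so we need a bound for their degeneracy. The Hamiltonian vector fields of the $t_i$ provide one: they invert the $\omega_i$ up to the factor $s^{m-1}$. The exponent is $m-1$ rather than $m$ because the support of $Y$ is Lagrangian. Since we may compute modulo $s^m$, this is just enough. In Section~\ref{sec:descent} we bring the resulting functions back to $X$.

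For reduced subvarieties it suffices to check the hypothesis on an \'etale cover.

\begin{corollary}\label{cor:cover}
Let $X$ be a compact hyperk\"ahler manifold, and let $Y\subset X$ be a connected reduced Lagrangian local complete intersection with numerically trivial dualising sheaf. Assume that the pullback of $N_{Y/X}$ to some finite \'etale cover of $Y$ is generated by global sections at one point. Then $Y$ is the reduction of a fibre of a Lagrangian fibration on $X$.
\end{corollary}

In the normal crossing case we obtain the following strengthening of \cite[Theorem~1.2]{HLL26}, in which no positivity is required of the normalisation. We write $\widetilde\Omega_Y$ for the sheaf of K\"ahler differentials modulo torsion.

\begin{corollary}\label{cor:nc}
Let $X$ be a compact hyperk\"ahler manifold of dimension $2n$, and let $Y\subset X$ be a connected Lagrangian normal crossing subvariety such that $\omega_Y$ is torsion. If $h^0(Y,\widetilde\Omega_Y)\geq n-1$ or $h^1(Y,\sO_Y)\geq n-1$, then $Y$ is the reduction of a fibre of a Lagrangian fibration on $X$.
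\end{corollary}

Theorem~\ref{thm:main} and the two corollaries are proved in Section~\ref{sec:proof}. One would like a purely numerical version of Corollary~\ref{cor:cover}, in which $N_{Y/X}$ is only assumed to be nef with numerically trivial determinant. We do not prove this: our argument needs sections of the normal bundle in order to start.

\medskip

{\bf Related work.}
On a K3 surface, Theorem~\ref{thm:main} is the classical fact that a curve of canonical type moves in an elliptic pencil; see~\cite{Mum69}. Deformations of smooth Lagrangian subvarieties are unobstructed by Ran~\cite{Ran92} and Voisin~\cite{Voi92}. The principle behind Lemma~\ref{lem:obstruction}, that the obstruction is governed by the cohomology class of the symplectic form, comes from their work. Deformations of singular Lagrangian subvarieties were studied by Sevenheck and van Straten~\cite{SvS03} and by Lehn~\cite{Leh16}. The closest earlier results are those of \cite[Sections~9--11]{HLL26}, where logarithmic differentials and the triviality of the normal bundle on an \'etale cover are used to smooth normal crossing subvarieties.

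The problem of extending a trivialisation of the conormal bundle belongs to Ueda theory~\cite{Ued83,Koi20}. Lifting functions order by order on a cyclic cover of a resolution, with the help of Hodge theory, goes back to the work of Miyaoka~\cite{Miy88} and Kawamata~\cite{Kaw92} on abundance. The Hodge theory of a degeneration which is not known to exist is due to Kawamata and Namikawa~\cite{KN94} and Steenbrink~\cite{Ste95}.

%----------------------------------------------------
\section{Preliminaries}\label{sec:prelim}
%----------------------------------------------------

\subsection*{Notation and conventions}
We work in the analytic category, and a \emph{subscheme} is a closed complex subspace. A compact hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose space of holomorphic two-forms is spanned by a symplectic form. A Lagrangian fibration is holomorphic and has connected fibres and a normal base.

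Let $(X,\sigma)$ be a holomorphic symplectic manifold of dimension $2n$. A subscheme $Y$ has \emph{Lagrangian support} if $Y_\red$ has pure dimension $n$ and $\sigma$ restricts to zero on its regular locus. In this case $\sigma$ pulls back to zero under every holomorphic map from a manifold to $Y_\red$, since the source is dominated by a manifold which maps to a resolution of $Y_\red$.

For a local holomorphic function $h$, the Hamiltonian vector field $v_h$ is defined by $\iota_{v_h}\sigma=dh$, and we set $\{g,h\}:=v_g(h)$. Finally, $R_k:=\C[s]/(s^k)$.

\subsection{Lagrangian fibrations}

\begin{theorem}[{\cite[Theorem~4.1]{GLR13}, \cite[Theorem~1.2]{HW13}, \cite{Mat14}}]\label{thm:torus}
If a Lagrangian submanifold of a compact hyperk\"ahler manifold is a complex torus, then it is a fibre of a Lagrangian fibration.
\end{theorem}

\begin{theorem}[\cite{Mat00,Mat05}; see \cite{Sch23} for the K\"ahler case]\label{thm:matsushita}
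Let $f\colon X\to B$ be a Lagrangian fibration on a compact hyperk\"ahler manifold. Every fibre of $f$ has Lagrangian support. Over the smooth locus of $B$, the map $f$ is flat and $R^if_*\sO_X\cong\Omega^i_B$ for all $i$.
\end{theorem}

\subsection{Logarithmic differential forms}\label{subsec:log}

Let $s$ be a holomorphic function on a complex manifold $\sX$ whose divisor $E$ is reduced with simple normal crossings. We denote by
\[
\sA^\bullet:=\Omega^\bullet_{\sX}(\log E)\Big/\Bigl(\frac{ds}{s}\wedge\Omega^{\bullet-1}_{\sX}(\log E)\Bigr)
\]
the relative logarithmic de Rham complex. Its differential is $\C[s]$-linear. We write $\sT$ for the dual of $\sA^1$.

\begin{lemma}\label{lem:acyclic}
A holomorphic form on $\sX$ whose pullback to each component of $E$ vanishes is a section of $s\,\Omega^\bullet_\sX(\log E)$. The complex $s\,\Omega^\bullet_\sX(\log E)$ is exact at every point of $E$, and division by $s$ defines a morphism of complexes $s\,\Omega^\bullet_\sX(\log E)\to\sA^\bullet$.
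\end{lemma}

\begin{proof}
The first statement is immediate in coordinates with $s=x_0\cdots x_l$. The Lie derivative along $x_0\partial_{x_0}$ is null-homotopic by Cartan's formula. It is invertible on the stalk of $s\,\Omega^\bullet_\sX(\log E)$, because all coefficients in the standard logarithmic frame are divisible by $x_0$. This gives exactness. The last statement follows from $d(s\alpha)=s\,(d\alpha+\frac{ds}{s}\wedge\alpha)$.
\end{proof}

We need two results of Hodge theory. The first is local on $E$.

\begin{theorem}[{\cite[\S2]{Ste76}, \cite[\S11.2]{PS08}}]\label{thm:steenbrink}
The morphism of complexes of sheaves on $E$
\[
\Omega^\bullet_\sX(\log E)[\log s]\big|_E\longrightarrow\sA^\bullet/s\sA^\bullet,\qquad \sum_j\alpha_j(\log s)^j\longmapsto\alpha_0,
\]
is a quasi-isomorphism.
\end{theorem}

Note that this morphism factors through the sheaf-theoretic restriction $\sA^\bullet|_E$.

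\begin{theorem}[{\cite[Lemma~4.1]{KN94}, \cite{Ste95}, \cite{FN03}}]\label{thm:degeneration}
Let $F$ be a compact simple normal crossing variety with K\"ahler components, endowed with a log structure of semistable type. Then the Hodge to de Rham spectral sequence of its logarithmic de Rham complex, relative to the standard log point, degenerates at $E_1$.
\end{theorem}

\subsection{Hamiltonian vector fields}

The following setup is in force until the end of Section~\ref{sec:descent}.

\begin{setup}\label{setup}
Let $(X,\sigma)$ and $Y$ be as in Theorem~\ref{thm:local}. We are free to replace $X$ by a smaller neighbourhood of $Y$. We fix a basis $t_1,\dots,t_n$ of $I/I^2$ and denote local lifts to $I$ by the same letters. These lifts generate $I$. They form a regular sequence, as $Y$ has codimension $n$.
\end{setup}

\begin{lemma}\label{lem:bracket}
We have $\{I,I\}\subset I$. Moreover, there are linear forms $c_{ji}$ on $\C^n$ such that, for every choice of local lifts,
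\[
\{t_j,t_i\}\equiv c_{ji}(t_1,\dots,t_n)\mod I^2.
\]
\end{lemma}

\begin{proof}
Since $\{I^2,\sO_X\}\subset I$, the class of $\{t_j,t_i\}$ modulo $I$ is independent of the lifts. It is a global function on $Y$, hence a constant. At a regular point of $Y_\red$, the covectors $dt_i$ and $dt_j$ annihilate a Lagrangian subspace, so this constant is zero. Thus $\{I,I\}\subset I$, and consequently $\{I^2,I\}\subset I^2$. Therefore $\{t_j,t_i\}$ defines a global section of $I/I^2$, and such a section is a linear combination of $t_1,\dots,t_n$ with constant coefficients.
\end{proof}

%----------------------------------------------------
\section{A semistable model}\label{sec:model}
%----------------------------------------------------

\subsection{The construction}

\begin{construction}\label{construction}
Let $\mu\colon X'\to X$ be a principalisation of $I$ which is functorial for local isomorphisms~\cite{BM97,Wlo09}. Thus $\mu$ is projective and is an isomorphism over $X\setminus Y$, the space $X'$ is smooth, and $I\sO_{X'}=\sO_{X'}(-D)$ for a divisor $D$ with simple normal crossing support. Put $I^j=\sO_X$ for $j\leq0$, and consider
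\[
\sD_1:=\Specan_X\bigoplus_{j\in\Z}I^jr^{-j},\qquad
\sD_1':=\Specan_{X'}\bigoplus_{j\in\Z}\sO_{X'}(-jD)\,r^{-j}.
\]
The space $\sD_1$ is the deformation to the normal cone of $Y$. Locally over $X$ it is defined in $X\times\C\times\C^n$ by the equations $t_i=r\tau_i$, and its fibre over $r=0$ is $Y\times\C^n$. The space $\sD_1'$ is a $\C^*$-bundle over $X'$, on which the divisor of $r$ is the pullback of $D$. The natural map
\[
\sD_1'\longrightarrow\sD_1\setminus\{\tau=0\}
\]
is projective, being a base change of the map from $X'$ to the blowup of $I$. It is an isomorphism over $r\neq0$.

By semistable reduction~\cite{KKMS73}, there is an integer $m\geq1$ with the following property. After the base change $r=s^m$, normalisation, and a projective toroidal modification over $s=0$, the space $\sD_1'$ becomes a manifold $\sX$ on which the divisor $E$ of $s$ is reduced with simple normal crossings. Let $\sD$ be the base change of $\sD_1$ under $r=s^m$. We obtain a projective surjection
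\[
\rho\colon\sX\longrightarrow\sD\setminus\{\tau=0\},
\]
which is an isomorphism over $s\neq0$. By construction $I\sO_\sX=s^m\sO_\sX$. We use the notation of Section~\ref{subsec:log} for $(\sX,s)$.
\end{construction}

\begin{lemma}\label{lem:lift}
Every local vector field on $X$ which preserves $I$ lifts to a section of $\sT$. This applies to $v_h$ for $h\in I$. Moreover, $s^mv_z$ is a section of $\sT$ for every local function $z$ on $X$.
\end{lemma}

\begin{proof}
The flow of such a vector field preserves $I$. By functoriality it lifts to $X'$ and preserves $D$, so the vector field lifts to $T_{X'}(-\log D)$. The sheaf $\sT$ is the pullback of $T_{X'}(-\log D)$. Indeed, the analogous statement on $\sD_1'$ is clear, since $r$ is locally the product of an equation of $D$ and a coordinate on the $\C^*$-fibre; and relative logarithmic differentials are compatible with normalised base change and with toroidal modifications.

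The field $v_h$ preserves $I$ by Lemma~\ref{lem:bracket}. The fields $t_iv_z$ also preserve $I$, and near each point of $\sX$ one of the $t_i$ is a unit multiple of $s^m$.
\end{proof}

Restricting $\rho$ to $s=0$, we get a surjection $E\to Y\times(\C^n\setminus\{0\})$ and a proper map $\pi\colon E\to\C^n\setminus\{0\}$. We fix once and for all a small ball $V\Subset\C^n\setminus\{0\}$ around a general point, so that:
\begin{enumerate}[(V1)]
\item every stratum of $E$ is submersive over $V$;
\item the sheaf $R^1\pi_*\sO_E$ is locally free on $V$ and commutes with base change.
\end{enumerate}
We write $E_V:=\pi^{-1}(V)$.

\subsection{Approximate fibrations}

Two local lifts of $t_i$ differ by a section of $I^2$. Hence the functions $t_i/s^m$ define global sections of $\sO_\sX/s^m\sO_\sX$, whose restriction to $E$ is $\pi$.

\begin{definition}
For $k\geq m$, a \emph{fibration of order $k$} is an $n$-tuple $\tau=(\tau_1,\dots,\tau_n)$ of elements of $H^0(E_V,\sO_\sX/s^k\sO_\sX)$ such that $\tau_i\equiv t_i/s^m$ modulo $s^m$.
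\end{definition}

Let $\tau$ be a fibration of order $k$ and let $a\in V$. We write $u_i$ for a local lift of $\tau_i-a_i$ to $\sO_\sX$. For $1\leq j\leq k$, let $F_j\subset\sX$ be the subscheme with ideal $(u_1,\dots,u_n,s^j)$. All the $F_j$ are supported on $F:=F_1=\pi^{-1}(a)$. We put
\[
\sJ_j:=(u_1,\dots,u_n,\,du_1,\dots,du_n,\,s^j)\subset\sA^\bullet|_F,\qquad
\Omega^\bullet_j:=(\sA^\bullet|_F)/\sJ_j.
\]
The differential ideal $\sJ_j$ does not depend on the lifts.

By (V1), near each point of $F$ there are coordinates $x_0,\dots,x_n,u_1,\dots,u_n$ on $\sX$ with $s=x_0\cdots x_l$ for some $l\leq n$. Thus $F_j$ is log smooth over $R_j$, and $\Omega_j^\bullet$ is its relative logarithmic de Rham complex. In particular, $F$ is a compact simple normal crossing variety of dimension $n$ with a log structure of semistable type. It surjects onto $Y$. Its components are projective over a subspace of the K\"ahler manifold $X$, so they are K\"ahler.

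\begin{lemma}\label{lem:hodge}
Let $1\leq j\leq k$.
\begin{enumerate}[\normalfont (a)]
\item The map $\HH^q(F,\sA^\bullet|_F)\to\HH^q(F,\Omega^\bullet_j)$ is surjective for all $q$.
\item The $R_j$-modules $H^q(F,\Omega^p_j)$ are free, and the Hodge to de Rham spectral sequence of $\Omega^\bullet_j$ degenerates at $E_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We follow the method of~\cite{Del68}. Let $K$ be $\Omega_j^\bullet$ or one of its terms. Since $K$ is flat over $R_j$, its hypercohomology is computed by a bounded complex of finite free $R_j$-modules whose differentials vanish modulo $s$. Hence
\begin{equation}\label{eq:length}
\dim_\C\HH^q(F,K)\leq j\dim_\C\HH^q(F,K/sK).
\end{equation}
The differentials are all zero if and only if equality holds for all $q$, and also if and only if all the maps $\HH^q(F,K)\to\HH^q(F,K/sK)$ are surjective. In that case the modules $\HH^q(F,K)$ are free and commute with reduction modulo $s$.

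By the Poincar\'e lemma in the variables $u_i$, the map $(\sA^\bullet/s\sA^\bullet)|_F\to\Omega_1^\bullet$ is a quasi-isomorphism. So Theorem~\ref{thm:steenbrink} shows that the composition
\[
\HH^q(F,\sA^\bullet|_F)\longrightarrow\HH^q(F,\Omega_j^\bullet)\longrightarrow\HH^q(F,\Omega_1^\bullet)
\]
is surjective for all $q$. The middle term is therefore free, with reduction $\HH^q(F,\Omega_1^\bullet)$, and (a) follows from Nakayama's lemma. Using \eqref{eq:length} and Theorem~\ref{thm:degeneration}, we now find
\[
\dim\HH^l(F,\Omega^\bullet_j)\leq\sum_{p+q=l}\dim H^q(F,\Omega^p_j)\leq j\sum_{p+q=l}\dim H^q(F,\Omega^p_1)=\dim\HH^l(F,\Omega^\bullet_j).
\]
Thus equality holds throughout, which gives (b).
\end{proof}

%----------------------------------------------------
\section{Unobstructedness}\label{sec:unobstructed}
%----------------------------------------------------

This section is devoted to the following statement.

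\begin{proposition}\label{prop:lifting}
For every $k\geq m$, a fibration of order $k$ lifts to a fibration of order $k+1$.
\end{proposition}

Let $\tau$ be a fibration of order $k$. Choose local lifts $\tau_i^\alpha$ to $\sO_\sX$ on an open covering of $E_V$, and write
\[
\tau_i^\beta-\tau_i^\alpha=s^k\xi_i^{\alpha\beta}.
\]
Each $\xi_i=(\xi_i^{\alpha\beta})$ is a \v Cech cocycle. The obstruction to lifting $\tau_i$ modulo $s^{k+1}$ is the class of $\xi_i$ in $H^1(E_V,\sO_E)$. We fix $a\in V$ and keep the notation $u_i$, $F_j$, $\Omega^\bullet_j$ of Section~\ref{sec:model}. We abbreviate $\sA^\bullet|_F$ to $\sA$ and $\sJ_k$ to $\sJ$.

\subsection{The obstruction and the symplectic form}

Every component of $E$ maps to $Y_\red$, so $\sigma$ pulls back to zero on it. By Lemma~\ref{lem:acyclic},
\[
\sigma':=\sigma/s
\]
is a closed section of $\sA^2$. Its class in $\HH^2(F,\sA)$ is zero, because it comes from the hypercohomology of a complex which is exact along $F$.

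\begin{lemma}\label{lem:obstruction}
There are forms $\omega_1,\dots,\omega_n\in H^0(F,\Omega^1_k)$ with the following properties.
\begin{enumerate}[\normalfont (a)]
\item For suitable local lifts $\widetilde\omega_i\in\sA^1$ of the $\omega_i$, we have
\[
\sigma'\equiv\sum_idu_i\wedge\widetilde\omega_i\mod(u_1,\dots,u_n,s^k)\,\sA^2.
\]
\item We have $\sum_i\xi_i\cup\omega_i=0$ in $H^1(F,\Omega^1_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. The form $\sigma'$ is a section of $\sJ$, and its class in $\HH^2(F,\sJ)$ is zero.}

The image of $\sigma'$ in $H^0(F,\Omega^2_k)$ has zero class in $\HH^2(F,\Omega_k^\bullet)$, so it vanishes by Lemma~\ref{lem:hodge}(b). Hence $\sigma'$ is a section of $\sJ$. By Lemma~\ref{lem:hodge}(a) for $q=1$, the map $\HH^2(F,\sJ)\to\HH^2(F,\sA)$ is injective. This proves the second assertion.

\medskip

\emph{Step 2. Definition of the forms $\omega_i$.}

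The local coordinates show that $\sJ/\sJ^2$ is locally a free $\Omega^\bullet_k$-module with basis
\[
s^k,\quad u_1,\dots,u_n,\quad du_1,\dots,du_n.
\]
We therefore have an exact sequence of complexes
\[
0\longrightarrow\Omega_k^\bullet\xrightarrow{\ s^k\ }\sJ/\sJ^2\longrightarrow Q\longrightarrow0.
\]
The images of the $u_i$ and $du_i$ in $Q$ do not depend on the choice of lifts, and they form a global basis of $Q$. The complex $Q$ is acyclic, as it is a direct sum of $n$ shifted cones of the identity of $\Omega_k^\bullet$. Thus multiplication by $s^k$ is a quasi-isomorphism.

The image of $\sigma'$ in $Q$ can be written uniquely as $\sum_i(du_i\wedge\omega_i+u_i\eta_i)$, with $\omega_i\in H^0(F,\Omega_k^1)$ and $\eta_i\in H^0(F,\Omega^2_k)$. These forms $\omega_i$ satisfy (a). Since $\sigma'$ is closed, we have $\eta_i=d\omega_i$. In other words, $\sigma'=d(\sum_iu_i\omega_i)$ in $Q$.

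\medskip

\emph{Step 3. Proof of (b).}

Put $u_i^\alpha:=\tau_i^\alpha-a_i$, and consider the local sections $\lambda^\alpha:=\sum_iu_i^\alpha\omega_i$ of $\sJ/\sJ^2$. By Step~2 there are local sections $\gamma^\alpha$ of $\Omega^2_k$ such that
\[
\sigma'-d\lambda^\alpha=s^k\gamma^\alpha,\qquad
\lambda^\beta-\lambda^\alpha=s^k\sum_i\xi_i^{\alpha\beta}\omega_i .
\]
So, in the total \v Cech complex of $\sJ/\sJ^2$, the form $\sigma'$ is cohomologous to $s^k$ times the cocycle
\[
\Bigl(\gamma^\alpha,\ \pm\sum_i\xi_i^{\alpha\beta}\omega_i,\ 0\Bigr)\in C^0(\Omega^2_k)\oplus C^1(\Omega_k^1)\oplus C^2(\Omega_k^0).
\]
By Steps~1 and~2, this cocycle has zero class in $\HH^2(F,\Omega_k^\bullet)$. It lies in the subcomplex $\Omega_k^{\geq1}$, and $\HH^2(F,\Omega_k^{\geq1})$ injects into $\HH^2(F,\Omega_k^\bullet)$ by Lemma~\ref{lem:hodge}(b). Hence its class in $\HH^2(F,\Omega_k^{\geq1})$ is zero, and so is its image in $H^1(F,\Omega^1_k)$.
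\end{proof}

\subsection{Vertical vector fields}

From now on we compute on $F_m$. Let $v$ be a local section of $\sT$. Contracting the formula of Lemma~\ref{lem:obstruction}(a) with $v$ gives
\begin{equation}\label{eq:contraction}
\iota_v\sigma'=\sum_iv(u_i)\,\widetilde\omega_i-\sum_i\widetilde\omega_i(v)\,du_i\qquad\text{in }\sA^1\otimes\sO_{F_m}.
\end{equation}

\begin{lemma}\label{lem:independent}
The images of $\omega_1,\dots,\omega_n$ in $H^0(F,\Omega^1_m)$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
Let $z$ be a local function on $X$. By Lemma~\ref{lem:lift} we may take $v=s^mv_z$ in \eqref{eq:contraction}, and then $\iota_v\sigma'=s^{m-1}dz$. Projecting to $\Omega^1_m$, we see that $s^{m-1}dz$ belongs to the $\sO_{F_m}$-submodule generated by the $\omega_i$.

Since $F\to Y$ is surjective and both spaces have dimension $n$, some component of $F$ is generically finite over its image in $X$. At a general point $p$ of this component, $F_m$ is smooth over $R_m$ and the forms $dz$ generate $\Omega_m^1$. Pull back along a section $\Spec R_m\to F_m$ through $p$. Then the $\omega_i$ generate a submodule of $R_m^{\oplus n}$ which contains $s^{m-1}R_m^{\oplus n}$. By the theory of elementary divisors, such a submodule cannot be generated by $n-1$ elements.
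\end{proof}

\begin{lemma}\label{lem:vertical}
The Hamiltonian vector fields $v_{t_j}$ induce globally defined $\sO_{F_m}$-linear maps $\theta_j\colon\Omega^1_m\to\sO_{F_m}$, and
\[
\theta_j(\omega_i)=-s^{m-1}\delta_{ij}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lift}, each $v_{t_j}$ is a local section of $\sT$. For $g,h\in I$ we have
\[
v_{gh}=gv_h+hv_g\in s^m\sT.
\]
Hence the class of $v_{t_j}$ in $\sT/s^m\sT$ is independent of the lift $t_j$, and is a global section. As $u_i\equiv t_i/s^m-a_i$ modulo $s^m$, Lemma~\ref{lem:bracket} yields the following identities on $F_m$:
\[
v_{t_j}(u_i)=c_{ji}(a),\qquad\iota_{v_{t_j}}\sigma'=s^{-1}dt_j=s^{m-1}du_j.
\]
Inserting them in \eqref{eq:contraction} and projecting to $\Omega^1_m$, we get $\sum_ic_{ji}(a)\,\omega_i=0$. The $c_{ji}(a)$ are complex numbers, so they vanish by Lemma~\ref{lem:independent}. Thus contraction with $v_{t_j}$ kills the $du_i$ on $F_m$, and it defines a map $\theta_j$ on $\Omega^1_m$. Now \eqref{eq:contraction} reads
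\[
s^{m-1}du_j=-\sum_i\theta_j(\omega_i)\,du_i,
\]
and the $du_i$ are part of a basis of $\sA^1\otimes\sO_{F_m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Reduce the relation of Lemma~\ref{lem:obstruction}(b) modulo $s^m$ and apply $\theta_j$. By Lemma~\ref{lem:vertical} we obtain
\[
s^{m-1}\xi_j=0\qquad\text{in }H^1(F,\sO_{F_m}).
\]
This $R_m$-module is free by Lemma~\ref{lem:hodge}(b). Therefore the class of $\xi_j$ is divisible by $s$, and its image in $H^1(F,\sO_F)$ is zero.

This holds for every $a\in V$. By (V2), the section of $R^1\pi_*\sO_E$ over $V$ defined by $\xi_j$ vanishes. Since $V$ is Stein, we have $H^1(E_V,\sO_E)=H^0(V,R^1\pi_*\sO_E)$, so the obstruction is zero.
\end{proof}

%----------------------------------------------------
\section{Descending functions}\label{sec:descent}
%----------------------------------------------------

Proposition~\ref{prop:lifting} produces functions on $\sX$. When $Y$ is non-reduced, the space $\sD$ need not be normal, so it is not clear that they descend. The condition $H^0(Y,\sO_Y)=\C$ ensures that they do. Recall that $s$ is a non-zero divisor on $\sD$ with zero scheme $Y\times\C^n$. Put
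\[
M_k:=H^0(Y\times V,\sO_\sD/s^k\sO_\sD).
\]
By the K\"unneth formula, $M_1=\sO(V)$.

\begin{lemma}\label{lem:descent}
The reduction map $M_{k+1}\to M_k$ is surjective for every $k\geq1$.
\end{lemma}

\begin{proof}
The coherent sheaves $\rho_*\sO_\sX/\sO_\sD$ and $R^1\rho_*\sO_\sX$ are supported on $s=0$. Near the compact set $Y\times\overline V$ they are therefore annihilated by $s^N$ for some $N$.

Let $g\in\sO(V)$ and $K>2N$. By Proposition~\ref{prop:lifting} there is a fibration $\tau$ of order $K$. Then $\phi:=g(\tau)$ is a section of $\sO_\sX/s^K\sO_\sX$ over $E_V$. The exact sequence
\[
0\longrightarrow\rho_*\sO_\sX/s^K\rho_*\sO_\sX\longrightarrow\rho_*(\sO_\sX/s^K\sO_\sX)\longrightarrow R^1\rho_*\sO_\sX
\]
shows that $s^N\phi$ is a section of the first sheaf. Multiplication by $s^N$ maps $\rho_*\sO_\sX$ to $\sO_\sD$. Hence there is $\psi\in M_K$ with $\rho^*\psi=s^{2N}\phi$.

Suppose that $N>0$. The reduction of $\psi$ modulo $s$ is a function on $V$ whose pullback to $E_V$ vanishes, so it is zero. Thus $\psi=s\psi'$ with $\psi'\in M_{K-1}$, and $\rho^*\psi'\equiv s^{2N-1}\phi$ modulo $s^{K-1}$. After $2N$ such steps we reach an element of $M_{K-2N}$ whose reduction modulo $s$ is $g$.

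Since $K$ is arbitrary, $M_j\to M_1$ is surjective for every $j$. The lemma follows by lifting an element of $M_k$ one power of $s$ at a time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
\emph{Step 1. The $t_i$ extend to the formal completion of $X$ along $Y$.}

Suppose that $t_i$ has been lifted to a global section of $I/I^{l+1}$ for some $l\geq1$. The obstruction to lifting it to $I/I^{l+2}$ is a class
\[
\eta\in H^1(Y,I^{l+1}/I^{l+2})=H^1(Y,\sO_Y)\otimes\C[\tau_1,\dots,\tau_n]_{l+1}.
\]
Since $I\sO_\sD\subset s^m\sO_\sD$, the quotient $t_i/s^m$ defines an element of $M_{ml}$. Dividing the cocycle for $\eta$ by $s^{m(l+1)}$, we see that the obstruction to lifting this element to $M_{ml+1}$ is the image of $\eta$ in
\[
H^1(Y\times V,\sO_{Y\times V})=H^1(Y,\sO_Y)\otimes\sO(V).
\]
This image is zero by Lemma~\ref{lem:descent}. A polynomial which vanishes on $V$ is zero, so $\eta=0$.

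\medskip

\emph{Step 2. Convergence.}

By Step~1 we have a morphism from the formal completion $\widehat X$ to the formal spectrum of $\C[[t_1,\dots,t_n]]$, with fibre $Y$. It is flat, because the $t_i$ form a regular sequence. Its graph is a formal family of subschemes of $X$. Let $(W,0)$ be the germ of the Douady space of $X$ at $[Y]$. The classifying map of the formal family is an isomorphism on tangent spaces, as
\[
T_0W=H^0(Y,N_{Y/X})=\C^n.
\]
Thus $\widehat\sO_{W,0}$ has embedding dimension $n$ and surjects onto $\C[[t_1,\dots,t_n]]$. It follows that this surjection is an isomorphism, and $W$ is smooth of dimension $n$.

The evaluation map from the universal family over $W$ to $X$ is then an isomorphism on formal completions along $Y$. So it is a local isomorphism at each point of $Y$, and it is injective on the compact set $Y$. After shrinking $W$ to a small ball, it identifies the universal family with a neighbourhood $U$ of $Y$. This gives the proper flat map $\varphi\colon U\to W$.

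\medskip

\emph{Step 3. The fibres.}

By semicontinuity we may assume that all fibres have only constant global functions, so they are connected. They are Lagrangian if $n=1$. If $n\geq2$, let $\kappa$ be a K\"ahler form on $X$. The integral of $\sigma\wedge\overline\sigma\wedge\kappa^{n-2}$ over the cycle of a fibre is independent of the fibre, and it vanishes for $Y$. On each component of a fibre the integrand is semipositive, and it vanishes only where the restriction of $\sigma$ does. Hence every fibre has Lagrangian support.

The general fibre $T$ is smooth, and $\Omega_T\cong N_{T/X}$ is trivial. A compact K\"ahler manifold with trivial cotangent bundle is a complex torus.
\end{proof}

%----------------------------------------------------
\section{Proof of the main results}\label{sec:proof}
%----------------------------------------------------

In this section $X$ is a compact hyperk\"ahler manifold of dimension $2n$. We first pass from a local fibration to a global one.

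\begin{lemma}\label{lem:global}
Let $U\subset X$ be a connected open subset. Let $\varphi\colon U\to W$ be a proper surjection onto a normal complex space, whose fibres are connected and have Lagrangian support. Then there are a Lagrangian fibration $f\colon X\to B$ and an open embedding $h\colon W\to B$ such that $U=f^{-1}(h(W))$ and $f|_U=h\circ\varphi$.
\end{lemma}

\begin{proof}
As in Step~3 above, a general fibre of $\varphi$ is a Lagrangian torus. By Theorem~\ref{thm:torus} it is a fibre of a Lagrangian fibration $f\colon X\to B$. The nearby fibres of $\varphi$ map into a Stein open subset of $B$, so they are contracted by $f$. Since $W$ is irreducible, upper semicontinuity of the fibre dimension for $(\varphi,f)\colon U\to W\times B$ shows that all fibres of $\varphi$ are contracted. As $W$ is normal, we get $f|_U=h\circ\varphi$ with $h$ holomorphic.

The fibres of $f$ have dimension $n$ by Theorem~\ref{thm:matsushita}, so $h$ has discrete fibres. Hence each fibre of $\varphi$ is open and closed in a fibre of $f$, and the two coincide as sets by connectedness. Thus $h$ is injective and $U=f^{-1}(h(W))$. An injective holomorphic map between normal spaces of the same dimension is an open embedding.
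\end{proof}

\begin{lemma}\label{lem:onepoint}
Let $N$ be a vector bundle on a connected compact subscheme $Y$ of a K\"ahler manifold. If $\det N$ is numerically trivial and $N$ is generated by global sections at one point, then $N$ is trivial.
\end{lemma}

Here, as in the introduction, numerically trivial means that the real first Chern class vanishes on a resolution of each irreducible component.

\begin{proof}
Choose global sections which form a basis at the given point, and let $\delta$ be their determinant. On each component of $Y_\red$, the section $\delta$ vanishes either identically or nowhere, since a non-zero effective divisor has positive volume. As $Y$ is connected, $\delta$ vanishes nowhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). By Theorem~\ref{thm:matsushita}, the fibre $Y$ has Lagrangian support and $f$ is flat over $b$. So local coordinates at $b$ give a basis of $I/I^2$. All the sheaves $R^if_*\sO_X$ are locally free near $b$, hence they commute with base change, and $H^0(Y,\sO_Y)=\C$. This proves (b).

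Assume (b). Then $Y$ is a local complete intersection with trivial normal bundle, and $\omega_Y\cong\det N_{Y/X}$ by adjunction. This gives (c). Conversely, (c) implies (b) by Lemma~\ref{lem:onepoint}.

Finally, (b) implies (a) by Theorem~\ref{thm:local} and Lemma~\ref{lem:global}. Note that $B$ is smooth at $b=h(0)$ because $W$ is a ball.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
Let $Y'\to Y$ be the given cover. We may assume that it is connected and Galois, with group $G$. The subvariety $Y$ is a deformation retract of an open neighbourhood in $X$, so the cover extends to an \'etale $G$-cover $X'$ of this neighbourhood. Then $X'$ is a K\"ahler symplectic manifold and $Y'\subset X'$ is Lagrangian. Its normal bundle is trivial by Lemma~\ref{lem:onepoint}, and $H^0(Y',\sO_{Y'})=\C$ because $Y'$ is reduced and connected.

Theorem~\ref{thm:local} gives a fibration $\varphi'\colon U'\to W'$ with central fibre $Y'$. The local ring $\sO_{W',0}$ is the ring of germs of holomorphic functions along $Y'$, so $G$ acts on it. After shrinking, $G$ acts on $U'$ and $W'$, and $\varphi'$ is equivariant. We conclude by applying Lemma~\ref{lem:global} to $U'/G\to W'/G$.
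\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nc}]
By~\cite[Theorem~1.1 and Lemma~3.2]{Leh16}, the variety $Y$ is projective and has no triple points. By~\cite[Theorem~9.4 and Proposition~9.6]{HLL26}, it has a log structure of semistable type, and $N_{Y/X}$ is isomorphic to its sheaf of relative logarithmic one-forms. Take the index one cover of $Y$, followed if necessary by the double cover of~\cite[5.23]{Kol13}. We obtain a connected finite \'etale cover $Y'\to Y$ such that $Y'$ has simple normal crossings and $\omega_{Y'}\cong\sO_{Y'}$. Let $\Omega^\bullet$ be its relative logarithmic de Rham complex, and let $T$ be the dual of $\Omega^1$. By Corollary~\ref{cor:cover} it suffices to show that $\Omega^1$ is trivial.

Let $\ell\in H^1(Y',\Omega^1)$ be an ample class. The hard Lefschetz theorem for projective simple normal crossing varieties with a log structure of semistable type~\cite{Fuj14} states that
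\[
\ell^{\,n-p-q}\colon H^q(Y',\Omega^p)\longrightarrow H^{n-p}(Y',\Omega^{n-q})
\]
is an isomorphism for $p+q\leq n$. We have $\Omega^n\cong\sO_{Y'}$ and $\Omega^{n-1}\cong T$. The case $(p,q)=(n-1,0)$ therefore says that
\[
H^0(Y',T)\longrightarrow H^1(Y',\sO_{Y'}),\qquad v\longmapsto\iota_v\ell,
\]
is an isomorphism. By the case $(p,q)=(0,1)$ and Serre duality, the pairing $(\alpha,\beta)\mapsto\alpha\cup\beta\cup\ell^{\,n-1}$ between $H^0(Y',\Omega^1)$ and $H^1(Y',\sO_{Y'})$ is perfect. So these three spaces have the same dimension $g$, and either of our hypotheses gives $g\geq n-1$.

Contracting the identity $\alpha\cup\ell^{\,n}=0$ with $v$, we find
\[
\alpha(v)\,\ell^{\,n}=\pm\,n\,\alpha\cup\iota_v\ell\cup\ell^{\,n-1}.
\]
Hence the evaluation pairing between $H^0(Y',\Omega^1)$ and $H^0(Y',T)$ is perfect. This means that $\sO_{Y'}^{\oplus g}$ is a direct summand of $\Omega^1$. The complementary summand has rank at most one and trivial determinant, so $\Omega^1$ is trivial.
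\end{proof}

\begin{remark}
Two examples show the role of the hypotheses. Twice a fibre of an elliptic K3 surface has trivial conormal sheaf but is not a fibre, so the condition on $H^0(Y,\sO_Y)$ cannot be removed from Theorem~\ref{thm:main}. If $S$ is a K3 surface with an Enriques involution, then the quotient surface embeds in $S^{[2]}$ as a Lagrangian submanifold $Y$. Its canonical bundle is torsion, but $[Y]^2=c_2(Y)=12$, so $Y$ is not the reduction of a fibre. Thus a condition on $\omega_Y$ alone does not suffice in Corollary~\ref{cor:cover}, and for $n=2$ the bound in Corollary~\ref{cor:nc} is optimal.
\end{remark}

\end{document}
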